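\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Press}{Pr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of the sublinear lower bound]
{A short proof of the sublinear lower bound for eigenvalues of twisted Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong and Jin proved a sublinear lower bound for the number of eigenvalues
away from the real axis of the Laplacian on a compact hyperbolic surface,
twisted by a real harmonic $1$-form. We derive their theorem in half a page
from the trace formula, using a Gaussian whose variance is tied to its center.
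The proof needs no Weyl law for the twisted operator and no auxiliary
exponents. By averaging over the center of the Gaussian, we also extend the
range of the theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\omega$ be a real harmonic $1$-form on a closed, oriented hyperbolic
surface $X$. The twisted Laplacian
\[
\Delta_\omega f:=\Delta f-2\langle\omega,df\rangle+|\omega|^2f
\]
has discrete spectrum on $L^2(X)$, but is not self-adjoint unless $\omega=0$.
We list the eigenvalues of $-\Delta_\omega$, with algebraic multiplicity, as
$\lambda_j=\frac14+r_j^2$ with $\Im r_j\geq0$, and put
\[
N_A(R):=\#\{j:\ |\Re r_j|\leq R,\ \Im r_j\geq A\}.
\]
Write $\Press(\omega)$ for the pressure of $\omega$, $\|\omega\|_s$ for its
stable norm, and $\bar\omega_\gamma$ for its average along a closed geodesic
$\gamma$; see Section~\ref{s:dynamic}. Our purpose is to give a short proof of
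the main theorem of Gong--Jin \cite[Theorem 1.1]{GJ}.

\begin{thm}
\label{t:main}
Suppose that $0<\beta<1$ and
\begin{equation}
\label{e:range}
0<A<\|\omega\|_s-\frac12-\frac{\Press(\omega)-\|\omega\|_s}{1-\beta}.
\end{equation}
Then $N_A(R)\geq R^\beta$ for all sufficiently large $R$.
\end{thm}

The proof gives a little more. If $A>0$ and $\gamma$ is a closed geodesic with
$\bar\omega_\gamma>A+\frac12$, then for all large $R$,
\begin{equation}
\label{e:sharp}
N_A(R)\geq\frac{R^{1-\kappa}}{C\sqrt{\log R}},\qquad
\kappa:=\frac{\Press(\omega)-\bar\omega_\gamma}{\bar\omega_\gamma-\frac12-A}.
\end{equation}

The same test function can be applied to many geodesics at once. This leads to
a second result, which also concerns the essential spectral gap
$G_\omega:=\limsup_{j\to\infty}\Im r_j$.

\begin{thm}
\label{t:wider}
Let $0<\beta<1$ and $\theta:=1/(1-\beta)$. The conclusion of
Theorem~\ref{t:main} holds whenever
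\begin{equation}
\label{e:wider}
0<A<\tfrac12\Press\big((2+2\theta)\omega\big)-\theta\Press(\omega)-\tfrac12 .
\end{equation}
Consequently,
\begin{equation}
\label{e:gap}
G_\omega\geq\tfrac12\Press(4\omega)-\Press(\omega)-\tfrac12 .
\end{equation}
\end{thm}

Gong--Jin prove two lower bounds for $G_\omega$ on a general surface and leave
open which is the larger. Both follow from \eqref{e:gap}; see
Section~\ref{s:discussion}.

\subsection{Earlier lower bounds from trace formulas}
\label{s:previous}

The only previous proof of Theorem~\ref{t:main} that we know is the one in
\cite[\S3.1]{GJ}. It concentrates a nonnegative test function at a long iterate
of one closed geodesic and discards all other geodesics by positivity. This
strategy comes from the work of Guillop\'e--Zworski \cite{GZ}, Jin--Zworski
\cite{JZ} and Jin--Tao \cite{JT} on resonances, and we keep it.

Gaussian test functions are classical in the Selberg trace formula; see Hejhal
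\cite{He}. Anantharaman \cite{An} adapted Hejhal's ideas to $\Delta_\omega$ and
obtained a sublinear lower bound on arithmetic surfaces. The use of a mean
square in Theorem~\ref{t:wider} follows Jakobson--Naud \cite{JN} and
\cite[\S3.2]{GJ}.

\subsection{Comparison with the proof of Gong--Jin}
\label{s:comparison}

Most of the work in \cite{GJ} lies in extracting $N_A(R)$ from the spectral
side of the trace formula. Paley--Wiener estimates of high order produce an
integral of $N_A$ over all scales. This integral is cut at an auxiliary scale,
and its tail is bounded by the non-self-adjoint Weyl law. Three auxiliary
exponents are then adjusted to get the result along a geometric sequence of
radii, and a last step passes to all radii.

We replace these steps by one observation. The $r_j$ lie in a strip
$0\leq\Im r\leq H$, so those \emph{not} counted by $N_A(R)$ all lie under the
parabola
\[
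\Im r=A+H(\Re r)^2/R^2 .
\]
For a Gaussian centered at $d$, with variance a suitable multiple of $d/R^2$,
this single inequality controls all their contributions. Thus $N_A(R)$ appears
directly, at the given $R$, and there is no tail to estimate. What remains is a
heat trace, which we compare with that of the untwisted Laplacian.

\subsection{Organization of the paper}

Section~\ref{s:prelims} states the facts we quote and proves the heat trace
bound. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.
Section~\ref{s:wider} proves Theorem~\ref{t:wider} and is not needed for
Theorem~\ref{t:main}.

\subsection*{Notation}

Throughout,
\[
r_j=x_j+iy_j,\qquad H:=\Press(\omega)-\tfrac12 .
\]
The letter $C$ stands for positive constants that may depend on fixed data,
such as $X$, $\omega$, $A$, $\beta$ and a chosen geodesic, but never on $j$,
$R$, $d$, $t$ or $\tau$.

\section{Preliminaries}
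\label{s:prelims}

\subsection{The spectrum and the trace formula}
\label{s:trace}

Let $\mathcal G$ be the set of oriented closed geodesics, primitive or not. For
$\gamma\in\mathcal G$ of length $\ell_\gamma$ and primitive length
$\ell_\gamma^\#$, set
\[
w_\gamma:=\frac{\ell_\gamma^\#\,e^{\int_\gamma\omega}}{2\sinh(\ell_\gamma/2)}>0 .
\]
We quote two facts about $\Delta_\omega$, both of which are also inputs in
\cite{GJ}. The first is that
\begin{equation}
\label{e:strip}
0\leq y_j\leq H\quad\text{for all }j.
\end{equation}
See Naud--Spilioti \cite{NS}; the critical exponent appearing there equals
$\Press(\omega)$ for the character $\gamma\mapsto e^{\int_\gamma\omega}$, by
\cite{Ki,PP}. The second is the twisted Selberg trace formula \cite{An,Mu}. For
even $g\in C_c^\infty(\mathbb R)$ and $\hat g(r)=\int e^{-iru}g(u)\,du$, it reads
\begin{equation}
\label{e:selberg}
\sum_j\hat g(r_j)=\frac{\Vol(X)}{4\pi}\int_{\mathbb R}\hat g(r)\,r\tanh(\pi r)\,dr
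+\sum_{\gamma\in\mathcal G}w_\gamma\,g(\ell_\gamma).
\end{equation}

In place of the Weyl law we use the following bound. Its proof is a standard
combination of Schur triangularization and convexity.

\begin{lem}
\label{l:heat}
For $0<\tau\leq1$ we have $\sum_je^{-\tau x_j^2}\leq C/\tau$.
\end{lem}

\begin{proof}
In any finite sum of generalized eigenspaces, choose an orthonormal basis
$(e_j)$ that makes $-\Delta_\omega$ triangular, so that
$\lambda_j=(-\Delta_\omega e_j,e_j)_{L^2}$. As $\omega$ is real and coclosed,
$f\mapsto\langle\omega,df\rangle$ is skew-symmetric. Hence
\[
x_j^2\geq\Re\lambda_j-\tfrac14\geq(-\Delta e_j,e_j)_{L^2}-C.
\]
Jensen's inequality for the spectral measure of $\Delta$ now gives
$e^{-\tau x_j^2}\leq C(e^{\tau\Delta}e_j,e_j)_{L^2}$. The sum of these terms is
at most $C\tr e^{\tau\Delta}\leq C/\tau$, by the usual heat trace bound on a
closed surface.
\end{proof}

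Let $k_\tau(u):=(4\pi\tau)^{-1/2}e^{-u^2/4\tau}$. For
$g(u)=k_\tau(u-t)+k_\tau(u+t)$, formula \eqref{e:selberg} becomes
\begin{equation}
\label{e:gauss}
\sum_j\sum_\pm e^{-\tau r_j^2\pm itr_j}
=I_\tau(t)+\sum_{\gamma\in\mathcal G}\sum_\pm w_\gamma\,k_\tau(\ell_\gamma\pm t),
\end{equation}
where
\begin{equation}
\label{e:identity}
I_\tau(t):=\frac{\Vol(X)}{2\pi}\int_{\mathbb R}e^{-\tau r^2}\cos(tr)\,r\tanh(\pi r)\,dr,
\qquad |I_\tau(t)|\leq\frac{\Vol(X)}{2\pi\tau}.
\end{equation}
To see that this $g$ is admissible, multiply it by even cutoffs $\chi(u/n)$
increasing to $1$. The Fourier transforms are $O((1+|r|)^{-3})$ in the strip
\eqref{e:strip}, uniformly in $n$, and $N_0(R)=O(R^2)$ by Lemma~\ref{l:heat}.
So we may pass to the limit, by monotone convergence in the sum over
$\mathcal G$ and by dominated convergence elsewhere.

\subsection{Pressure and stable norm}
\label{s:dynamic}

View $\omega$ as the function $(x,\xi)\mapsto\langle\omega,\xi\rangle_x$ on
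$S^*X$, and let $\bar\omega_\gamma:=\ell_\gamma^{-1}\int_\gamma\omega$. Then
\[
\|\omega\|_s=\sup_{\gamma\in\mathcal G}\bar\omega_\gamma,\qquad
\Press(\omega)=\sup_\mu\Big(h_{\mathrm{KS}}(\mu)+\int_{S^*X}\omega\,d\mu\Big),
\]
where $\mu$ runs over the probability measures invariant under the geodesic
flow and $h_{\mathrm{KS}}$ is the entropy. Testing with closed orbits and with
the Liouville measure gives $\Press(\omega)\geq\max(\|\omega\|_s,1)$. In
particular $H>0$. Since $\ell_\gamma^\#$ is at least the systole of $X$, we also
have
\begin{equation}
\label{e:weight}
w_\gamma\geq C^{-1}e^{\ell_\gamma(\bar\omega_\gamma-\frac12)}
\quad\text{for all }\gamma\in\mathcal G .
\end{equation}

\section{Proof of the main theorem}
\label{s:proof}

Fix $A>0$ and a closed geodesic $\gamma$ with
$\delta:=\bar\omega_\gamma-\frac12-A>0$. Given a large $R$, let $d$ be the least
integer multiple of $\ell_\gamma$ with $e^{\delta d}\geq R$, and set
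\begin{equation}
\label{e:tau}
\tau:=2Hd/R^2 .
\end{equation}
Then $d=\delta^{-1}\log R+O(1)$ and $\tau\leq1$.

Let $J$ be the set of indices counted by $N_A(R)$. If $j\notin J$, then $y_j<A$
or $|x_j|>R$. In both cases $y_j\leq A+Hx_j^2/R^2$, by \eqref{e:strip}; that is,
$dy_j\leq dA+\tau x_j^2/2$. Therefore
\begin{equation}
\label{e:terms}
\big|e^{-\tau r_j^2\pm idr_j}\big|\leq e^{H^2}e^{dy_j-\tau x_j^2}\leq
\begin{cases}
Ce^{dH}, & j\in J,\\
Ce^{dA}e^{-\tau x_j^2/2}, & j\notin J.
\end{cases}
\end{equation}

Take $t=d$ in \eqref{e:gauss}. All terms in the sum over $\mathcal G$ are
positive, and we keep only the iterate of $\gamma$ of length $d$. By
\eqref{e:identity}, \eqref{e:weight}, \eqref{e:terms} and Lemma~\ref{l:heat},
\[
\tau^{-1/2}e^{d(\bar\omega_\gamma-\frac12)}\leq Ce^{dH}N_A(R)+C\tau^{-1}e^{dA}.
\]
The ratio of the last term to the left-hand side is
$C\tau^{-1/2}e^{-\delta d}\leq C(2Hd)^{-1/2}$, which tends to $0$ as
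$R\to\infty$. Hence for all large $R$,
\[
N_A(R)\geq C^{-1}\tau^{-1/2}e^{-d(\Press(\omega)-\bar\omega_\gamma)}
\geq\frac{R^{1-\kappa}}{C\sqrt{\log R}},
\]
which is \eqref{e:sharp}.

Finally, the strict inequality \eqref{e:range} remains true with $\|\omega\|_s$
replaced by $\bar\omega_\gamma$ for a suitable $\gamma$. For this $\gamma$ we
have $\delta>(\Press(\omega)-\bar\omega_\gamma)/(1-\beta)\geq0$, so
$1-\kappa>\beta$. Theorem~\ref{t:main} follows. \qed

\section{A wider range and the essential spectral gap}
\label{s:wider}

\subsection{Averaging over the center}

For Theorem~\ref{t:wider} we quote two more facts. The first is the Weyl law
$N_0(R)=\frac{\Vol(X)}{4\pi}R^2+O(R)$ of Markus--Matsaev \cite{MM} and
Sj\"ostrand \cite{Sj}; see also \cite[\S1]{An}. It implies
\begin{equation}
\label{e:local}
\#\{j:\ n\leq|x_j|\leq n+1\}\leq C(1+n),\qquad n\geq0 .
\end{equation}
The second is that $p(q):=\Press(q\omega)$ is differentiable in $q\in\mathbb R$
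and
\begin{equation}
\label{e:kifer}
\sum_{|\ell_\gamma-d|\leq1/2}e^{q\int_\gamma\omega}=e^{d(p(q)+o(1))},
\qquad d\to\infty;
\end{equation}
see Parry--Pollicott \cite{PP} and Kifer \cite{Ki}. We recall the usual large
deviation consequence.

\begin{lem}
\label{l:many}
Let $q>0$, $a<p'(q)$ and $h<p(q)-qp'(q)$. For all large $d$, the set
\[
\mathcal S_d:=\{\gamma\in\mathcal G:\ |\ell_\gamma-d|\leq\tfrac12,\ \bar\omega_\gamma\geq a\}
\]
has at least $e^{hd}$ elements.
\end{lem}

\begin{proof}
For $\varepsilon,\eta>0$, the geodesics with
$|\bar\omega_\gamma-p'(q)|>\varepsilon$ contribute at most
\[
\sum_\pm e^{d(p(q\pm\eta)\mp\eta p'(q)-\eta\varepsilon+o(1))}
\]
to \eqref{e:kifer}. For fixed $\varepsilon$ and small $\eta$, this is
exponentially smaller than the whole sum. Each remaining geodesic contributes
at most $Ce^{dq(p'(q)+\varepsilon)}$, so there are at least
$e^{d(p(q)-qp'(q)-q\varepsilon+o(1))}$ of them. Now take $\varepsilon$ small.
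\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wider}]
Apply Lemma~\ref{l:many} with $q=2+2\theta$. By \eqref{e:wider}, we can take $a$
and $h$ so close to their upper bounds that
\[
\delta:=a+\tfrac h2-\tfrac12-A>\theta\,(\Press(\omega)-a).
\]
Here $a\leq\|\omega\|_s\leq\Press(\omega)$ because $\mathcal S_d$ is nonempty,
so $\delta>0$. For large $R$, put $d:=\delta^{-1}\log R$ and define $\tau$ and
$J$ as in Section~\ref{s:proof}. Then \eqref{e:terms} still holds.

We first show that
\begin{equation}
\label{e:meansquare}
E(t):=\sum_{j\notin J}\sum_\pm e^{-\tau r_j^2\pm itr_j}-I_\tau(t)
\quad\text{satisfies}\quad
\int_{d-1}^{d+1}|E(t)|^2dt\leq C\tau^{-3/2}e^{2dA}.
\end{equation}
Plancherel's theorem gives $\|I_\tau\|_{L^2(\mathbb R)}^2\leq C\tau^{-3/2}$. For
the sum, fix a nonnegative $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on
$[-1,1]$. Since the $y_j$ are bounded, integration by parts gives
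\[
\Big|\int\chi(u)e^{\pm iu(r_j-\overline{r_k})}du\Big|\leq C(1+|x_j-x_k|)^{-3}.
\]
Put $b_j:=e^{-\tau x_j^2/2}$. Using \eqref{e:terms}, then
$2b_jb_k\leq b_j^2+b_k^2$ and \eqref{e:local}, we get for either sign
\begin{align*}
\int\chi(u)\Big|\sum_{j\notin J}e^{-\tau r_j^2\pm i(d+u)r_j}\Big|^2du
&\leq Ce^{2dA}\sum_{j,k}\frac{b_jb_k}{(1+|x_j-x_k|)^3}\\
&\leq Ce^{2dA}\sum_j(1+|x_j|)\,b_j^2 .
\end{align*}
Now $(1+|x_j|)b_j\leq C\tau^{-1/2}$, and $\sum_jb_j\leq C/\tau$ by
Lemma~\ref{l:heat}. This proves \eqref{e:meansquare}.

Let $m(t)$ be the number of $\gamma\in\mathcal S_d$ with
$|\ell_\gamma-t|\leq\sqrt\tau$. For large $R$, this function is supported in
$[d-1,d+1]$ and $\int m\geq2\sqrt\tau\,e^{hd}$. With
$W:=\tau^{-1/2}e^{d(a-\frac12)}$, formulas \eqref{e:gauss} and \eqref{e:weight}
give a constant $C_0$ such that
\[
Wm(t)\leq C_0e^{dH}N_A(R)+C_0|E(t)|,\qquad |t-d|\leq1 .
\]
Suppose that $C_0e^{dH}N_A(R)\leq W/2$. As $m$ takes nonnegative integer values,
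we then have $Wm\leq2C_0|E|$ and $m\leq m^2$. By \eqref{e:meansquare},
\[
W^2\sqrt\tau\,e^{hd}\leq C\tau^{-3/2}e^{2dA},
\qquad\text{that is,}\qquad \tau e^{2\delta d}\leq C.
\]
This fails for large $R$, since $\tau e^{2\delta d}=2Hd$. Hence for all large
$R$,
\[
N_A(R)\geq\frac{We^{-dH}}{2C_0}
\geq\frac{R^{1-(\Press(\omega)-a)/\delta}}{C\sqrt{\log R}}\geq R^\beta,
\]
because $(\Press(\omega)-a)/\delta<1/\theta=1-\beta$.

If $A>0$ is smaller than the right-hand side of \eqref{e:gap}, then
\eqref{e:wider} holds for small $\beta$, so $y_j\geq A$ for infinitely many $j$.
Since also $G_\omega\geq0$, this proves \eqref{e:gap}.
\end{proof}

\subsection{Discussion of the bounds}
\label{s:discussion}

Since $\Press(q\omega)\geq q\|\omega\|_s$ for $q>0$, the range \eqref{e:wider}
contains the range \eqref{e:range}. For the same reason \eqref{e:gap} implies
\[
G_\omega\geq2\|\omega\|_s-\Press(\omega)-\tfrac12,
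\]
the bound that Gong--Jin deduce from Theorem~\ref{t:main} and use to show that
quantum unique ergodicity fails when $\|\omega\|_s>\frac32$. Convexity of the
pressure gives $\Press(2\omega)\leq\frac23\Press(\omega)+\frac13\Press(4\omega)$,
so \eqref{e:gap} also implies their second bound \cite[Theorem 1.2]{GJ},
\[
G_\omega\geq\tfrac32\Press(2\omega)-2\Press(\omega)-\tfrac12 .
\]
It does not reach their conjectured bound
$G_\omega\geq\frac12(\Press(2\omega)-1)$.

\end{document}
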